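\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Trop}{Trop2Cob}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inde}{index}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\topp}{\mathrm{top}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the tropical QFT multiplicity formula]{A short proof of the tropical quantum field theory formula for multiplicities of tropical curves}
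\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mandel and Ruddat showed that the squared multiplicity of a rigid tropical curve, of any genus and in any dimension, is computed by a tropical quantum field theory. We give a short, self-contained proof. The field theory is written down by one formula, with a fermionic delta function on each edge. A single substitution rule shows that this formula is a functor and reduces its value on a rigid curve to the determinant that defines the multiplicity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Correspondence theorems count each tropical curve with a multiplicity. For plane curves through points, this number is a product over the vertices \cite{Mi}. In higher dimensions, or with $\psi$-classes, it is defined through the index of a map of lattices that involves the whole curve \cite{NS,MRud}. The main theorem of Mandel and Ruddat \cite[Thm.~3.9]{MR} restores locality in every genus. It provides a tropical quantum field theory (TrQFT) $F_{\Mult}$, built from exterior algebras, such that
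\[
\Mult(\Gamma)^2=F_{\Mult}(\Gamma)(\gamma)
\]
for every rigid tropical curve $\Gamma$, where $\gamma$ encodes the incidence conditions. Since $F_{\Mult}$ is a functor, the right-hand side can be computed by cutting $\Gamma$ into pieces in any way.

We prove this theorem, including the existence of $F_{\Mult}$, from one elementary identity in an exterior algebra, Lemma~\ref{Subst}. It says that integrating against a delta function substitutes one variable for another. With it we obtain:
\begin{enumerate}
\item a closed formula \eqref{Formula} for $F_{\Mult}$ on all tropical cobordisms. Identities, gluing and contraction of edges are all instances of the lemma, see Theorem~\ref{Functor};
\item the multiplicity formula in arbitrary genus, see Theorem~\ref{MainThm}. The lemma moves the incidence conditions onto the vertices, and what remains is a squared determinant;
\item the genus zero formula by iterated brackets \cite[Thm.~5.1]{MR}, see Corollary~\ref{Brackets}.
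\end{enumerate}
The following example shows the mechanism behind (2).

\begin{eg}
The genus one plane curve of \cite[\S3.6]{MR} has vertices $V_1,V_2,V_3$, constrained to lines of primitive directions $(a,b)$, $(c,d)$, $(e,f)$. Its compact edges $V_1V_2$, $V_1V_3$, $V_2V_3$ have weighted directions $(1,0)$, $(0,1)$, $(1,-1)$. Let $x_k,y_k$ be the coordinates of $V_k$. Each edge and each constraint imposes one linear equation. Treat the coordinates as anticommuting and multiply these equations:
\[
\omega=(y_1-y_2)(x_1-x_3)(x_2+y_2-x_3-y_3)(bx_1-ay_1)(dx_2-cy_2)(fx_3-ey_3).
\]
The coefficient of $x_1y_1x_2y_2x_3y_3$ is the determinant $\pm\bigl(ad(e+f)-be(c+d)\bigr)$, which is the multiplicity up to sign. Formula \eqref{Formula} reduces to this same product, taken twice in two independent sets of variables.
\end{eg}

\subsection{Relationship with the original proof}
To our knowledge, the argument in \cite{MR} is the only earlier proof in positive genus. It has two stages. First, $F_{\Mult}$ is obtained from a classification of all TrQFT's \cite[Thm.~3.6, Cor.~3.7]{MR}. This rests on the classification of two-dimensional TQFT's \cite{Abrams} and on showing that a certain composition does not depend on a choice of flow on the graph. Second, the multiplicity is rewritten as a tropical intersection number in the sense of \cite{AR}, and then as a trace \cite[Lem.~2.6, Prop.~2.7, Lems.~2.9--2.10]{MR}. That trace is compared with $F_{\Mult}$ by means of Poincar\'e duality and the K\"unneth theorem for tori.

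None of these results is used below. We need only the basic properties of exterior algebras and the fact that the index of a square integer matrix is the absolute value of its determinant. We do not reprove the classification of general TrQFT's, since the theorem turns out not to need it.

The algebras $\cC_n$, the squaring operation $\Box$, and the idea that an edge contributes the class of a diagonal are all due to Mandel and Ruddat. Our contribution is to keep this class in factored form and to place it on every edge, including the unbounded ones. It then defines the functor and computes the multiplicity at the same time.

\subsection{Relationship with other earlier work}
Lemma~\ref{Subst} is the standard delta function rule of Berezin's calculus of anticommuting variables \cite{Ber}. Placing pairs of such variables at the vertices of a graph in order to compute determinants is familiar from proofs of the matrix-tree theorem \cite{Abd,CJSSS}. Field theories whose kernels are top exterior powers of sublattices go back to Frohman and Nicas \cite{FN}; see \cite{ManR} for a recent symmetric monoidal version. In genus zero, multiplicities were also computed by cross products in dimension three \cite[Prop.~6.7]{MikLag} and by Pl\"ucker vectors in any dimension \cite{Blo}.

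\section{Review of tropical multiplicities}

\begin{ntn}
Throughout, $N$ is a lattice of rank $r\geq0$ with dual $M$. For $n\in N$ we write $|n|$ for its index, $M_n:=n^\perp\subset M$ for its annihilator, and $\iota_n$ for contraction with $n$. For an affine subspace $A\subset N_\RR$ of rational slope, $\LL_N(A)\subset N$ is the lattice of integral vectors parallel to $A$, and $A^\perp\subset M$ is the annihilator of $\LL_N(A)$. Wedge products are written as ordinary products.
\end{ntn}

\subsection{Rigid curves}
A \textbf{tropical curve} is a finite connected graph $\Gamma$ with a map $h:\Gamma\to N_\RR$. The graph has a nonempty set $\Gamma^{[0]}$ of vertices, each carrying a genus, a set $\Gamma^{[1]}_c$ of compact edges $E$ with endpoints $\partial^\pm E$, and unbounded edges $E_i$, $i\in I$, with endpoint $\partial E_i$. Each edge has a weighted direction $n_E\in N$, whose sign depends on an orientation, and a weight $w(E):=|n_E|$. The map $h$ embeds $E$ parallel to $n_E$, or contracts it if $n_E=0$. At each vertex the outgoing weighted directions sum to zero. The \textbf{degree} $\Delta:I\to N$ records the outward weighted directions of the $E_i$.

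We impose incidence conditions $h(E_i)\subset A_i$, where $A_i$ is an affine subspace of rational slope with a weight $w_i\in\ZZ_{\geq1}$. There may also be $\psi$-class conditions, which are lower bounds on valences. Consider the map
\begin{align*}
\Phi:\bigoplus_{V\in\Gamma^{[0]}}N&\longrightarrow\bigoplus_{E\in\Gamma^{[1]}_c}N/(N\cap\RR n_E)\ \oplus\ \bigoplus_{i\in I}N/\LL_N(A_i),\\
H&\longmapsto\bigl((H_{\partial^+E}-H_{\partial^-E})_E,\ (H_{\partial E_i})_i\bigr).
\end{align*}
A \textbf{rigid} curve has the following two properties,\footnote{In \cite[\S2.2]{MR}, rigidity means that the $A_i$ are generic translates, all vertices have genus zero, there are no contracted loops, and both $\sum_i\codim A_i$ and the dimension of the cell of curves of the type of $\Gamma$ equal
\[
d=\#I+(r-3)(1-b_1(\Gamma))-\textstyle\sum_V(\val V-3)=r\,\#\Gamma^{[0]}-(r-1)\,\#\Gamma^{[1]}_c.
\]
The linear evaluation map on this cell hits a generic point of a $d$-dimensional space, so it is injective and $\Gamma$ cannot be deformed. This excludes contracted compact edges, whose lengths could vary, and nonzero vectors in $\ker\Phi$, along which the vertices could move. Finally, $\sum_i\codim A_i=d$ says that the source and target of $\Phi$ have equal rank.} and we use no others:
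\begin{itemize}
\item[(R1)] every vertex has genus zero, and no compact edge is contracted;
\item[(R2)] $\Phi$ is an inclusion of finite index.
\end{itemize}
Its \textbf{multiplicity} is
\begin{equation}\label{MultDef}
\Mult(\Gamma):=\inde(\Phi)\prod_{E\in\Gamma^{[1]}_c}w(E)\prod_{i\in I}w_i .
\end{equation}
For unweighted conditions, all $w_i$ equal $1$.

\subsection{The Frobenius algebras}\label{Algebras}
For a lattice $L$, let $\cC_L:=\Lambda^*(L_\QQ\oplus L_\QQ)$, a supercommutative algebra. A map of lattices induces a map of these algebras. For $\alpha\in\Lambda^kL$, define the even element
\[
\alpha^\Box:=(-1)^{\binom k2}(\alpha,0)(0,\alpha)\in\cC_L .
\]
This operation commutes with maps of lattices. For $c\in\ZZ$ and homogeneous $\alpha,\beta$ it satisfies
\begin{equation}\label{Box}
(c\alpha)^\Box=c^2\alpha^\Box,\qquad(\alpha\beta)^\Box=\alpha^\Box\beta^\Box,\qquad(\iota_n\alpha)^\Box=\iota_n^\Box(\alpha^\Box),
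\end{equation}
where in the last identity $L=M$ and $\iota_n^\Box:=\iota_{(0,n)}\circ\iota_{(n,0)}$. The signs are right because $\binom{k+l}2=\binom k2+\binom l2+kl$.

Put $\cC_n:=\cC_{M_n}$, a subalgebra of $\cC_0$. Fix a generator $\theta_0$ of $\Lambda^rM$, and for $n\neq0$ let $\theta_n:=\iota_n\theta_0$. Taking a basis of $N$ that begins with $n/|n|$, we see that
\begin{equation}\label{theta}
\theta_n\text{ is }|n|\text{ times a generator of }\Lambda^{r-1}M_n\qquad(n\neq0).
\end{equation}
For every $n$, the element $\Theta_n:=\theta_n^\Box=\Theta_{-n}$ spans the top degree of $\cC_n$. Let $\Tr_n:\cC_n\to\QQ$ take the coefficient of $\Theta_n$. The pairing $\Tr_n(ab)$ is nondegenerate, as a monomial basis shows. Remark~\ref{Normalization} compares this normalization with the wording of \cite{MR}.

Finally, let $\alpha_i$ be $w_i$ times a generator of $\Lambda^{\topp}A_i^\perp$. Since $\Delta(i)$ is parallel to $A_i$, we have $\alpha_i^\Box\in\cC_{\Delta(i)}$. We set
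\begin{equation}\label{gamma}
\gamma:=\bigotimes_{i\in I}\alpha_i^\Box\in\bigotimes_{i\in I}\cC_{\Delta(i)}.
\end{equation}

\section{The multiplicity TrQFT}

\subsection{Tropical cobordisms}
We recall the category $\Trop$ of \cite[\S3.1]{MR}. Its objects are maps $\Delta:I\to N$ from finite sets, and $[n]$ denotes the one-point object with value $n$.

\begin{dfn}
A \textbf{tropical cobordism} from $\Delta_1:I_1\to N$ to $\Delta_2:I_2\to N$ is a finite graph, not necessarily connected or balanced, with the following data.
\begin{itemize}
\item Some univalent vertices, called \emph{ends}, are labelled bijectively by $I_1\sqcup I_2$. From now on the word \emph{vertex} refers only to the others, and each vertex has a genus.
\item Each oriented edge has a direction in $N$, which changes sign with the orientation. Toward an end $i$, the direction is $\Delta_1(i)$ if $i\in I_1$, and $-\Delta_2(i)$ if $i\in I_2$.
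\end{itemize}
Cobordisms are taken up to isomorphism and up to contracting an edge of direction $0$ that joins two vertices. Contraction adds the two genera, or raises the genus by one if the edge is a loop.
\end{dfn}

Composition glues matching ends and forgets the gluing points. This can create circles without vertices, so we allow such components. Disjoint union makes $\Trop$ a symmetric monoidal category, and a \textbf{TrQFT} is a symmetric monoidal functor out of it. Ours takes values in super vector spaces over $\QQ$, and it is defined over $\ZZ$ by Remark~\ref{Integrality}.

An edge without vertices is called a \emph{cap} when viewed as a morphism $[n]\sqcup[-n]\to\emptyset$, and a \emph{cup} when viewed as a morphism $\emptyset\to[n]\sqcup[-n]$. A \emph{star} is a morphism $[n_1]\sqcup\dots\sqcup[n_k]\to\emptyset$, $k\geq0$, consisting of one genus zero vertex joined to the $k$ ends.

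\subsection{The substitution lemma}
Let $S$ be a finite set of \emph{nodes}, each node $P$ having a label $n_P\in N$. Put
\[
\cC_S:=\cC_{\bigoplus_{P\in S}M_{n_P}}=\bigotimes_{P\in S}\cC_{n_P},
\]
a tensor product of superalgebras. Suppose that $n_P,n_Q\in\{0,\pm n\}$, so that $M_n$ lies in both $M_{n_P}$ and $M_{n_Q}$. For $a$ in $\cC_n$ or in $\Lambda^*M_n$, we write $a(P)$ for the copy of $a$ at $P$. We write $a(P-Q)$ for the image of $a$ under the algebra map induced by $m\mapsto m(P)-m(Q)$.

Define the \emph{integral over $P$} by
\[
\int_P:=\Tr_{n_P}\otimes\id:\cC_S\longrightarrow\cC_{S\setminus\{P\}}.
\]
It takes the coefficient of the even element $\Theta_{n_P}(P)$. So the integrals over different nodes commute, and factors not involving $P$ can be pulled out of $\int_P$ without signs. For $T\subset S$, we write $\int_T$ for the iterated integral over all nodes of $T$.

\begin{lem}\label{Subst}
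Let $P\neq Q$ be nodes with $n_P=n$ and $n_Q\in\{0,\pm n\}$. Let $f\mapsto f|_{P=Q}$ be the algebra map $\cC_S\to\cC_{S\setminus\{P\}}$ that sends $a(P)$ to $a(Q)$ and fixes the other tensor factors. Then
\[
\int_P\Theta_n(P-Q)\,f=f|_{P=Q}\qquad\text{for all }f\in\cC_S.
\]
\end{lem}

\begin{proof}
The difference $f-f|_{P=Q}$ lies in the ideal generated by the elements $x(P-Q)=x(P)-x(Q)$ with $x\in M_n\oplus M_n$. These elements annihilate $\Theta_n(P-Q)$, because $x\Theta_n=0$. We may therefore replace $f$ by $f|_{P=Q}$ and pull it out of the integral. Finally, $\Theta_n(P-Q)$ is $\Theta_n(P)$ plus terms of lower degree at $P$, so its integral is $1$.
\end{proof}

\subsection{A closed formula for the functor}
Let $\Gamma:\Delta_1\to\Delta_2$ be a tropical cobordism. Replace each vertex of genus $g$ by a genus zero vertex with $g$ loops of direction $0$. Choose a finite set of \emph{cut points} in the interiors of edges, with at least one on each circle without vertices.

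Let $S$ consist of the vertices, the ends and the cut points. Label each vertex by $0$, and each other node by the direction of its edge, with either sign. The nodes divide $\Gamma$ into segments. To a segment $E$ of direction $\pm n$ with endpoints $P,Q$ we attach
\[
\delta_E:=\Theta_n(P-Q)\in\cC_S.
\]
This element is even, so it is central and symmetric in $P$ and $Q$. Define $F(\Delta):=\bigotimes_{i\in I}\cC_{\Delta(i)}$ on objects, and
\begin{equation}\label{Formula}
F(\Gamma):F(\Delta_1)\to F(\Delta_2),\qquad F(\Gamma)(a):=\int_{S\setminus I_2}a\,\prod_E\delta_E ,
\end{equation}
where $a\in F(\Delta_1)$ is placed at the nodes $I_1$.

\begin{thm}\label{Functor}
Formula \eqref{Formula} defines a TrQFT. It is the only TrQFT with these values on objects under which
\begin{enumerate}
\item[(i)] a cap acts by $a\otimes b\mapsto\Tr_n(ab)$, and
\item[(ii)] a star acts by $a_1\otimes\dots\otimes a_k\mapsto\Tr_0(a_1\cdots a_k)$.
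\end{enumerate}
\end{thm}

\begin{proof}
\emph{Well-definedness.} Let $P$ be a cut point with neighbours $Q\neq P$ and $R$. By Lemma~\ref{Subst},
\[
\int_P\Theta_n(P-Q)\,\Theta_n(P-R)=\Theta_n(Q-R).
\]
So $P$ can be forgotten, and $F(\Gamma)$ does not depend on the cut points. Next, let an uncut edge of direction $0$ join vertices $P\neq Q$. By the lemma, integrating over $P$ removes the factor $\Theta_0(P-Q)$ and replaces $P$ by $Q$ in the other factors. The result is the integrand of the contracted graph. Contracting a loop of direction $0$ changes nothing, by our treatment of genera.

\emph{Functoriality.} The expression $F(\Gamma')(F(\Gamma)(a))$ is the integral \eqref{Formula} for $\Gamma'\circ\Gamma$, with the gluing points among the cut points. A disjoint union gives a tensor product, since all $\delta_E$ and all traces are even. If $\Gamma$ is an identity or a braiding, the lemma moves each input to the other end of its edge. This is the identity or the braiding of super vector spaces.

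\emph{Values.} For a cap with ends $P,Q$, the lemma at $P$ leaves $\int_Qa(Q)b(Q)$. For a star with vertex $V$, the lemma at each end leaves $\int_Va_1(V)\cdots a_k(V)$. This proves (i) and (ii).

\emph{Uniqueness.} A cup and a cap glued along one end form an identity. So any TrQFT satisfying (i) sends a cup to the copairing of the nondegenerate pairing $\Tr_n(ab)$. Cups, caps and stars generate $\Trop$ as a symmetric monoidal category. Indeed, after trading genera for loops, take a star for each vertex, and attach a cup for each edge from a vertex to a vertex or to an outgoing end. A component without vertices is an identity, a cup, a cap, or a cup followed by a cap.
\end{proof}

Mandel and Ruddat specify $F_{\Mult}$ by its values on elementary cobordisms \cite[\S3.3]{MR}. Caps and cups act by the Frobenius pairings and their copairings. Vertices whose edges all have direction $0$ act by the Frobenius operations of $\cC_0$. For $n\neq0$, the bivalent vertices $[n]\to[0]$ and $[0]\to[n]$ act by the inclusion $\kappa_n:\cC_n\to\cC_0$ and by its adjoint $\kappa_n^\vee=\iota_n^\Box$. A star is a composite of bivalent vertices with a star whose edges have direction $0$, so these rules imply (i) and (ii).

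Conversely, $F$ obeys these rules. By Lemma~\ref{Subst}, a genus zero vertex with any incoming edges and one outgoing edge of direction $0$ multiplies its inputs. This gives the unit, the product and $\kappa_n$. The counit is a star, and the coproduct is composed of a cup and a product. The value on $[0]\to[n]$ is
\begin{equation}\label{Adjoint}
\int_Va(V)\,\Theta_n(V-W)=(\iota_n^\Box a)(W)\qquad(a\in\cC_0,\ n\neq0),
\end{equation}
where $V$ has label $0$ and $W$ has label $n$. To check this, multiply both sides by $b(W)$ with $b\in\cC_n$ and integrate over $W$. The left side gives $\Tr_0(ab)$, by the lemma. The right side gives $\Tr_n(\iota_n^\Box(ab))=\Tr_0(ab)$, since both contractions kill $b$ and $\iota_n^\Box\Theta_0=\Theta_n$. Thus $F_{\Mult}$ exists and equals $F$.

\subsection{The Main Theorem}
A tropical curve of degree $\Delta$ is in particular a cobordism $\Delta\to\emptyset$.

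\begin{thm}[{\cite[Thm.~3.9]{MR}}]\label{MainThm}
Let $\Gamma$ be a rigid tropical curve of any genus, and let $\gamma$ be as in \eqref{gamma}. Then
\[
\Mult(\Gamma)^2=F_{\Mult}(\Gamma)(\gamma).
\]
\end{thm}

\begin{proof}
Use \eqref{Formula} with no cut points. Integrating over the end $i$ moves $\alpha_i^\Box$ to the vertex $\partial E_i$, by Lemma~\ref{Subst}. With \eqref{Box}, this gives
\begin{equation}\label{omega}
F_{\Mult}(\Gamma)(\gamma)=\int_{\Gamma^{[0]}}\omega^\Box,\qquad
\omega:=\prod_{E\in\Gamma^{[1]}_c}\theta_{n_E}(\partial^+E-\partial^-E)\prod_{i\in I}\alpha_i(\partial E_i),
\end{equation}
where the factors of $\omega\in\Lambda^*\bigl(\bigoplus_VM\bigr)$ are taken in any order.

The transpose of $\Phi$ is the map
\[
\Phi^*:\bigoplus_{E\in\Gamma^{[1]}_c}M_{n_E}\oplus\bigoplus_{i\in I}A_i^\perp\longrightarrow\bigoplus_{V\in\Gamma^{[0]}}M
\]
that sends $m\in M_{n_E}$ to $m(\partial^+E)-m(\partial^-E)$ and $m\in A_i^\perp$ to $m(\partial E_i)$. So $\omega$ is the image under $\Lambda^*\Phi^*$ of $\prod_E\theta_{n_E}\prod_i\alpha_i$. By (R1) and \eqref{theta}, this product is $\prod_Ew(E)\prod_iw_i$ times a generator of the top exterior power. By (R2), $\Phi^*$ multiplies top exterior powers by $\det\Phi=\pm\inde(\Phi)$. Hence
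\[
\omega=\pm\Mult(\Gamma)\prod_V\theta_0(V),\qquad\text{so}\qquad\omega^\Box=\Mult(\Gamma)^2\prod_V\Theta_0(V).
\]
The last product has integral $1$.
\end{proof}

\subsection{Coefficients and normalization}

\begin{rmk}\label{Integrality}
Take the lattice $\Lambda^*(M\oplus M)$ in $\cC_0$, and the lattice $|n|\,\Lambda^*(M_n\oplus M_n)$ in $\cC_n$ for $n\neq0$. Stars, caps, and the cups $\Theta_n(P-Q)$ are integral for these lattices, by \eqref{theta}. These cobordisms generate $\Trop$, so $F_{\Mult}$ is the extension of scalars of a TrQFT with values in super $\ZZ$-modules.
\end{rmk}

\begin{rmk}\label{Normalization}
In \cite[\S3.3]{MR}, the algebra $\cC_n$ for $n\neq0$ is first mapped to $\cC_0$ by $|n|^2$ times the inclusion and is then identified with its image. Afterwards its top class is $\iota_n^\Box\Theta_0$ and products are taken in $\cC_0$. These are the conventions of \S\ref{Algebras}. We use rational coefficients so that $\alpha_i^\Box$ lies in $\cC_{\Delta(i)}$ even when $\Delta(i)$ is not primitive.

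The proof covers any other scaling as well. Suppose that $\kappa_n$ is $c_n$ times the inclusion, that $\kappa_n^\vee$ is its adjoint, and that the primitive top class $\Theta_n/|n|^2$ has trace $t_n$. Here $c_n,t_n\in\QQ^\times$ depend only on $\pm n\neq0$, and we put $c_0=1$. Rescaling $\cC_n$ by $c_n$ turns $\kappa_n$ into the inclusion, multiplies $\alpha_i^\Box$ by $c_{\Delta(i)}$, and replaces $\Theta_n$ by $c_n^2/t_n$ times the primitive class. Lemma~\ref{Subst} and Theorem~\ref{Functor} use only that $\Theta_n=\Theta_{-n}$ is a nonzero top class. So the value of the theory on $\gamma$ becomes
\[
\inde(\Phi)^2\prod_{E\in\Gamma^{[1]}_c}\frac{c_{n_E}^2}{t_{n_E}}\ \prod_{i\in I}c_{\Delta(i)}\,w_i^2 .
\]
Theorem~\ref{MainThm} is the case $(c_n,t_n)=(1,|n|^{-2})$. The case $(c_n,t_n)=(|n|^2,1)$ has extra powers of the edge weights, so the identification above is needed for the formula to hold as stated.
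\end{rmk}

\section{Multiplicities from brackets in genus zero}

Let $\Gamma$ be a rigid curve of genus zero, and orient all edges toward a chosen vertex $V_\infty$. Put $\alpha_{E_i}:=\alpha_i$ on the unbounded edges. If $V\neq V_\infty$ has incoming edges $E'_1,\dots,E'_k$ and outgoing edge $E$, put
\[
\alpha_E:=\iota_{n_E}(\alpha_{E'_1}\cdots\alpha_{E'_k}).
\]
Take each $n_E$ to point against the orientation, so that $n_E=\sum_jn_{E'_j}$ by balancing. Then this recursion is the bracket $\ell_k$ of \cite[\S5.2]{MR}, applied to the polyvector fields $z^{n_{E'_j}}\alpha_{E'_j}$.

\begin{cor}[{\cite[Thm.~5.1]{MR}}]\label{Brackets}
We have $\prod_{E\ni V_\infty}\alpha_E=\pm\Mult(\Gamma)\,\theta_0$.
\end{cor}

\begin{proof}
Integrate out the vertices in \eqref{omega} one at a time, following the orientation. Suppose that we have reached $V\neq V_\infty$, whose outgoing edge $E$ leads to $W$. By induction, the factors involving $V$ multiply to
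\[
(\alpha_{E'_1}\cdots\alpha_{E'_k})^\Box(V)\,\Theta_{n_E}(V-W).
\]
By \eqref{Adjoint} and \eqref{Box}, the integral over $V$ is $\alpha_E^\Box(W)$. At the last vertex we obtain $\Mult(\Gamma)^2=\Tr_0(\beta^\Box)$ for the homogeneous element $\beta=\prod_{E\ni V_\infty}\alpha_E$. This number is nonzero, so $\beta=c\,\theta_0$ for some $c\in\ZZ$, and $c^2=\Mult(\Gamma)^2$.
\end{proof}

\end{document}
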